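\documentclass[]{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Arg}{Arg}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ap}{\mathcal{A}_\mathrm{pin}}
\newcommand{\Warc}{W^{2,p}_\mathrm{arc}}

\begin{document}

\title[A short proof of variational stabilization]{A short proof of variational stabilization for degenerate $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miura and Yoshizawa proved that for $p>2$ the $p$-bending energy of pinned planar curves has uncountably many local minimizers with unbounded energy, provided that the endpoints are far enough apart.
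We give a short, self-contained proof by applying Young's inequality to the tangential angle.
It needs no existence, regularity, or classification theory, and it treats alternating and quasi-alternating flat-core curves at once.
\end{abstract}

\maketitle

\section{Introduction}

A solution of a degenerate diffusion equation can reach a constant state within a finite distance.
For elastic curves this means that a loop can be joined to an exactly straight segment.
Miura and Yoshizawa \cite{MY_JLMS} found that the resulting curves can be stable even though their ends are free to rotate.
The purpose of this paper is to derive their theorem from an elementary inequality.

For $p\in(1,\infty)$ and $L>0$, let $\Warc(0,L;\R^2)$ consist of all $\gamma\in W^{2,p}(0,L;\R^2)$ with $|\gamma'|\equiv1$.
Such a curve has a signed curvature $k\in L^p(0,L)$, and its \emph{$p$-bending energy} is
\[
\B_p[\gamma]:=\int_0^L|k|^p\,ds.
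\]
For points $P_0,P_1\in\R^2$ with $|P_1-P_0|<L$, we consider $\B_p$ on
\[
\Ap:=\{\gamma\in\Warc(0,L;\R^2)\mid \gamma(0)=P_0,\ \gamma(L)=P_1\}.
\]
Local minimizers, also called \emph{stable} curves, are understood with respect to the $W^{2,p}$-topology.
If $p\leq2$ or $|P_1-P_0|\leq\frac{L}{p-1}$, then every local minimizer is a global one \cite{MY_Crelle}.
The main theorem concerns the complementary range.

\begin{theorem}[{\cite[Theorem 1.2]{MY_JLMS}}]\label{thm:main}
Suppose that $p>2$ and $\frac{L}{p-1}<|P_1-P_0|<L$.
Then $\B_p$ has uncountably many local minimizers in $\Ap$, and the set of their energies is unbounded.
\end{theorem}

These local minimizers are \emph{flat-core} $p$-elasticae, which were found by Watanabe \cite{nabe14} and classified in \cite{MY_AMPA,MY_IUMJ}.
They consist of congruent loops and of segments lying on one line.
Such a curve is \emph{alternating} if it begins and ends with a segment and any two loops are separated by a segment.
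It is \emph{quasi-alternating} if we also allow loops turning in the same direction to be adjacent (Definition~\ref{def:flat}).
Theorem~\ref{thm:main} is a consequence of the following more precise result, which we also prove in full.

\begin{theorem}[{\cite[Theorem 1.3]{MY_JLMS}, \cite[Theorem 1.1]{MY_quasi}}]\label{thm:stability}
Let $p>2$.
All quasi-alternating flat-core pinned $p$-elasticae, and in particular all alternating ones, are local minimizers of $\B_p$ in $\Ap$.
\end{theorem}

The proof of the alternating case in \cite{MY_JLMS} cuts a competitor into pieces and bounds each piece by solving an auxiliary free boundary problem, the hooked problem.
Solving it requires the existence of a minimizer, the derivation of natural boundary conditions, the regularity and classification theory of \cite{MY_AMPA,MY_IUMJ}, and an energy comparison of all critical points through $p$-elliptic integrals.
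The quasi-alternating case was left open in \cite[Problem 1.4]{MY_JLMS}.
It was settled in \cite{MY_quasi} by a reduction to the alternating case, and so it rests on the same theory.
Our proof uses none of these ingredients, nor even the Euler--Lagrange equation.

Let us describe the idea.
Take $P_1-P_0$ horizontal, and let $\theta$ be the tangential angle.
The constraints fix the value of $\int(1-\cos\theta)\,ds$.
Hence minimizing $\B_p$ amounts to minimizing a phase transition energy for $\theta$, with a potential $V$ proportional to $1-\cos\theta$.
A loop is an optimal transition between two neighboring wells of $V$.
By Young's inequality, a competitor whose angle visits the same wells in the same order cannot have less energy.
The only difficulty is that a perturbed angle may miss a well, so that the minimum $\mu$ of $V(\theta)$ along a segment is positive.
We then apply Young's inequality on this segment with $V-\mu$ in place of $V$.
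This gains a fixed multiple of $\mu$ times the length of the segment.
It loses at most $2\mu\int_0^\varepsilon V^{-1/p}\,du$, where $\varepsilon$ is the size of the perturbation.
The last integral converges exactly when $p>2$, and then the gain exceeds the loss for small $\varepsilon$.

The background of this argument is well known.
The use of Young's inequality is the Modica--Mortola trick \cite{MM77,Modica87}.
Its application to the tangential angle of an elastic curve follows Miura \cite{Miura20}, who treated $p=2$, and the analogy between loops and transition layers is pointed out in \cite{MY_JLMS} itself.
Lower bounds of this type for functions with several layers, with a small error term, go back to Bronsard--Kohn \cite{BK90}; see Folino--Plaza--Strani \cite{FPS21} for the $p$-Laplacian.
The closest result outside elastica theory that we know is due to Dr\'abek--Robinson \cite{DR11,DR13}.
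They obtained continua of local minimizers for one-dimensional double-well energies whose layers have finite width.
We have not compared Lemma~\ref{lem:segment} below with their arguments, and we claim no priority for it as a statement about phase transitions.
Our contribution is the observation that this one estimate yields Theorems~\ref{thm:main} and \ref{thm:stability}.

Section~\ref{sect:preliminary} describes flat-core curves in terms of their tangential angles.
Section~\ref{sect:bounds} contains the two energy bounds, and Section~\ref{sect:stability} deduces the theorems from them.

\section{Preliminary}\label{sect:preliminary}

From now on $p>2$ and $q:=\frac{p}{p-1}$, so that $\frac1p+\frac1q=1$.
We write $e_1:=(1,0)$ and $x_+:=\max\{x,0\}$.

\subsection{Tangential angles}

A \emph{tangential angle} of $\gamma\in\Warc(0,L;\R^2)$ is a function $\theta\in W^{1,p}(0,L)$ with $\gamma'=(\cos\theta,\sin\theta)$.
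It satisfies $\theta'=k$.
We introduce the potential
\[
V(u):=2^{p-1}(1-\cos u)=2^p\sin^2\frac u2,
\]
which is even, $2\pi$-periodic, and increasing on $[0,\pi]$, and the energy
\[
E[\theta;a,b]:=\int_a^b\Big(\frac1p|\theta'|^p+\frac1qV(\theta)\Big)\,ds.
\]
Since $\cos\theta=\gamma'\cdot e_1$, we have
\begin{equation}\label{eq:E-and-B}
E[\theta;0,L]=\frac1p\B_p[\gamma]+\frac{2^{p-1}}{q}\Big(L-\big(\gamma(L)-\gamma(0)\big)\cdot e_1\Big).
\end{equation}

\subsection{Flat-core $p$-elasticae}

Because $p>2$ and $V$ vanishes quadratically at its zeros, the function
\[
T(u):=\int_0^uV(v)^{-1/p}\,dv,\qquad u\in[0,2\pi],
\]
is finite, continuous, and strictly increasing, with $T(0)=0$.
Put $\Lambda:=T(2\pi)$, and let $\phi:[0,\Lambda]\to[0,2\pi]$ be the inverse of $T$.
Then $\phi$ is of class $C^1$, with
\begin{equation}\label{eq:profile}
\phi'=V(\phi)^{1/p},\qquad \phi(0)=0,\qquad \phi(\Lambda)=2\pi.
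\end{equation}

\begin{definition}[Flat-core curves]\label{def:flat}
Let $N\geq1$ be an integer, $\sigma_1,\dots,\sigma_N\in\{1,-1\}$, and $L_1,\dots,L_{N+1}\geq0$.
Set $\bar L:=N\Lambda+\sum_{j=1}^{N+1}L_j$.
Divide $[0,\bar L]$ into consecutive closed intervals of lengths
\[
L_1,\ \Lambda,\ L_2,\ \Lambda,\ \dots,\ L_N,\ \Lambda,\ L_{N+1},
\]
called alternately \emph{segments} and \emph{loops}.
Let $\bar\theta$ be the continuous function with $\bar\theta(0)=0$ that is constant on each segment and satisfies
\[
\bar\theta(t_j+s)=\bar\theta(t_j)+\sigma_j\phi(s),\qquad s\in[0,\Lambda],
\]
on the $j$-th loop $[t_j,t_j+\Lambda]$.
The \emph{model curve} with these data is
\[
\bar\gamma(s):=\int_0^s(\cos\bar\theta,\sin\bar\theta)\,dt,\qquad s\in[0,\bar L].
\]
A curve in $\Ap$ is a \emph{flat-core pinned $p$-elastica} if it agrees with a model curve up to similarity and reparametrization.
Either curve is called
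\begin{itemize}
\item \emph{alternating} if $L_j>0$ for all $j$;
\item \emph{quasi-alternating} if $L_1,L_{N+1}>0$, and $\sigma_{j-1}=\sigma_j$ for each $j\in\{2,\dots,N\}$ with $L_j=0$.
\end{itemize}
\end{definition}

On each segment $\bar\theta$ takes a value in $2\pi\Z$.
By \eqref{eq:profile} and the symmetries of $V$, we therefore have $\bar\theta\in C^1([0,\bar L])$ and
\begin{equation}\label{eq:equipartition}
|\bar\theta'|^p=V(\bar\theta)\quad\text{on }[0,\bar L].
\end{equation}

\begin{remark}
These are the same curves as in \cite[Section 2.2]{MY_JLMS}.
There the segments have direction $-e_1$, and the loops have tangential angles $\pm2\am_{1,p}(s,1)$ for $|s|\leq\K_p(1)$.
Here $\am_{1,p}(\cdot,1)$ is the inverse of $x\mapsto\int_0^x|\cos y|^{-2/p}\,dy$, and $\K_p(1)$ is the value of this integral at $x=\frac\pi2$.
The substitution $v=\pi+2y$ in the definition of $T$ gives
\[
\Lambda=2\K_p(1),\qquad \phi(s+\K_p(1))=\pi+2\am_{1,p}(s,1).
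\]
Thus the two descriptions differ only by a rotation through the angle $\pi$.
\end{remark}

The next computation is known \cite{MY_IUMJ,MY_JLMS}.
We need it only to fit model curves to the given boundary data.

\begin{lemma}\label{lem:model}
With $A:=\int_0^{2\pi}V^{1/q}\,du>0$, every model curve satisfies
\[
\B_p[\bar\gamma]=NA,\qquad
\bar\gamma(\bar L)-\bar\gamma(0)=\Big(\frac{N\Lambda}{p-1}+\sum_{j=1}^{N+1}L_j\Big)e_1.
\]
\end{lemma}

\begin{proof}
A segment has no energy and displacement $L_je_1$.
On a loop we substitute $u=\phi(s)$, so that $ds=V^{-1/p}\,du$.
By \eqref{eq:profile} its energy is $\int_0^{2\pi}V^{1-1/p}\,du=A$.
Its vertical displacement $\pm\int_0^{2\pi}V^{-1/p}\sin u\,du$ vanishes by the symmetry $u\mapsto2\pi-u$.
Finally, on $(0,2\pi)$ we have
\[
p\,\frac{d}{du}\big(V^{-1/p}\sin u\big)=\big((p-1)\cos u-1\big)V^{-1/p},
\]
and $V^{-1/p}\sin u$ tends to zero at both ends since $p>2$.
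Integrating shows that the horizontal displacement $\int_0^{2\pi}V^{-1/p}\cos u\,du$ equals $\frac{\Lambda}{p-1}$.
\end{proof}

\section{Energy bounds for tangential angles}\label{sect:bounds}

For $\mu\geq0$ and $u,v\in\R$ we define
\[
G_\mu(u):=\int_0^u\big(V(t)-\mu\big)_+^{1/q}\,dt,\qquad
\rho(u,v):=|G_0(u)-G_0(v)|.
\]
Each $G_\mu$ is an odd, nondecreasing $C^1$ function.
The function $\rho$ satisfies the triangle inequality, and $\rho(u+2\pi,v+2\pi)=\rho(u,v)$.

We begin with the Modica--Mortola bound for the potential $V-\mu$.

\begin{lemma}\label{lem:young}
Let $\mu\geq0$, and let $\theta\in W^{1,p}(a,b)$ satisfy $V(\theta)\geq\mu$ on $[a,b]$.
Then
\begin{equation}\label{eq:young-mu}
E[\theta;a,b]\geq\big|G_\mu(\theta(b))-G_\mu(\theta(a))\big|+\frac\mu q(b-a).
\end{equation}
In particular, every $\theta\in W^{1,p}(a,b)$ satisfies
\begin{equation}\label{eq:young}
E[\theta;a,b]\geq\rho\big(\theta(a),\theta(b)\big),
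\end{equation}
with equality if $\theta$ is monotone and $|\theta'|^p=V(\theta)$.
\end{lemma}

\begin{proof}
By Young's inequality, almost everywhere
\[
\frac1p|\theta'|^p+\frac1q\big(V(\theta)-\mu\big)\geq|\theta'|\big(V(\theta)-\mu\big)^{1/q}=|(G_\mu\circ\theta)'|.
\]
Integration gives \eqref{eq:young-mu}, and \eqref{eq:young} is the case $\mu=0$.
In that case Young's inequality is an equality when $|\theta'|^p=V(\theta)$, and $(G_0\circ\theta)'$ does not change sign when $\theta$ is monotone.
\end{proof}

The second bound is the key step.
It says that an angle staying close to a well pays at least the cost of visiting that well, whether or not it does so.

\begin{lemma}\label{lem:segment}
Let $u\in2\pi\Z$, and let $\varepsilon\in(0,\pi)$ satisfy $2qT(\varepsilon)\leq b-a$.
If $\theta\in W^{1,p}(a,b)$ and $|\theta-u|\leq\varepsilon$ on $[a,b]$, then
\[
E[\theta;a,b]\geq\rho\big(\theta(a),u\big)+\rho\big(u,\theta(b)\big).
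\]
\end{lemma}

\begin{proof}
By periodicity we may take $u=0$.
Let $\mu$ be the minimum of $V(\theta)$ on $[a,b]$, attained at a point $c$.
Since $|\theta(c)|<\pi$, we have $V\leq\mu$ between $0$ and $\theta(c)$, and hence $G_\mu(\theta(c))=0$.
Adding \eqref{eq:young-mu} on $[a,c]$ and on $[c,b]$, we obtain
\begin{equation}\label{eq:gain}
E[\theta;a,b]\geq|G_\mu(\theta(a))|+|G_\mu(\theta(b))|+\frac\mu q(b-a).
\end{equation}
Next, wherever $V>0$ we have
\[
(V-\mu)_+^{1/q}\geq(V-\mu)V^{-1/p}=V^{1/q}-\mu V^{-1/p}.
\]
Indeed, the middle term is nonpositive if $V\leq\mu$, and otherwise the inequality is equivalent to $(V-\mu)^{-1/p}\geq V^{-1/p}$.
Integrating over $(0,|v|)$ gives
\begin{equation}\label{eq:loss}
|G_\mu(v)|\geq\rho(v,0)-\mu T(\varepsilon)\qquad\text{for }|v|\leq\varepsilon.
\end{equation}
By \eqref{eq:gain} and \eqref{eq:loss},
\[
E[\theta;a,b]\geq\rho\big(\theta(a),0\big)+\rho\big(0,\theta(b)\big)+\mu\Big(\frac{b-a}{q}-2T(\varepsilon)\Big),
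\]
and the last term is nonnegative by assumption.
\end{proof}

\section{Stability of quasi-alternating flat-core $p$-elasticae}\label{sect:stability}

We first prove the minimality of a model curve in an explicit $C^1$-neighborhood.
Only the horizontal part of the pinned boundary condition is needed.

\begin{theorem}\label{thm:detailed}
Let $\bar\gamma:[0,\bar L]\to\R^2$ be a quasi-alternating model curve, and let $\varepsilon\in(0,\pi)$ satisfy
\begin{equation}\label{eq:epsilon}
2qT(\varepsilon)\leq\min\{L_j\mid L_j>0\}.
\end{equation}
Then $\B_p[\gamma]\geq\B_p[\bar\gamma]$ for every $\gamma\in\Warc(0,\bar L;\R^2)$ such that
\[
\big(\gamma(\bar L)-\gamma(0)\big)\cdot e_1=\big(\bar\gamma(\bar L)-\bar\gamma(0)\big)\cdot e_1,
\qquad
\|\gamma'-\bar\gamma'\|_{L^\infty}\leq2\sin\frac\varepsilon2.
\]
\end{theorem}

\begin{proof}
Identifying $\R^2$ with $\mathbf{C}$, put $\theta:=\bar\theta+\Arg(\gamma'/\bar\gamma')$, where $\Arg$ is the principal argument.
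The bound on $\gamma'-\bar\gamma'$ means that $|\theta-\bar\theta|\leq\varepsilon<\pi$.
In particular $\theta$ belongs to $W^{1,p}(0,\bar L)$ and is a tangential angle of $\gamma$.
By \eqref{eq:E-and-B} it is enough to show that $E[\theta;0,\bar L]\geq E[\bar\theta;0,\bar L]$.

Let $[a_0,b_0],\dots,[a_m,b_m]$ be the segments of positive length, from left to right, and let $u_i\in2\pi\Z$ be the value of $\bar\theta$ on $[a_i,b_i]$.
Since $\bar\gamma$ is quasi-alternating, $a_0=0$, $b_m=\bar L$, and $\bar\theta$ is monotone on each $[b_{i-1},a_i]$.
Also $E[\bar\theta;a_i,b_i]=0$.
Hence \eqref{eq:equipartition} and the equality case of \eqref{eq:young} give
\[
E[\bar\theta;0,\bar L]=\sum_{i=1}^m\rho(u_{i-1},u_i).
\]

For $\theta$ we use Lemma~\ref{lem:segment} on each $[a_i,b_i]$, as \eqref{eq:epsilon} allows, and \eqref{eq:young} on each $[b_{i-1},a_i]$.
Discarding the nonnegative terms $\rho(\theta(a_0),u_0)$ and $\rho(u_m,\theta(b_m))$, and then using the triangle inequality, we find
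\begin{align*}
E[\theta;0,\bar L]
&\geq\sum_{i=1}^m\Big(\rho\big(u_{i-1},\theta(b_{i-1})\big)+\rho\big(\theta(b_{i-1}),\theta(a_i)\big)+\rho\big(\theta(a_i),u_i\big)\Big)\\
&\geq\sum_{i=1}^m\rho(u_{i-1},u_i)=E[\bar\theta;0,\bar L].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
A similarity followed by an arclength reparametrization maps $\Ap$ homeomorphically onto another pinned class and multiplies $\B_p$ by a positive constant.
So we may assume that the given curve is a model curve $\bar\gamma$.
Since $T(\varepsilon)\to0$ as $\varepsilon\to0$, some $\varepsilon\in(0,\pi)$ satisfies \eqref{eq:epsilon}.
As $W^{2,p}$ embeds continuously into $C^1$, Theorem~\ref{thm:detailed} applies to all $\gamma\in\Ap$ in a $W^{2,p}$-neighborhood of $\bar\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r:=|P_1-P_0|/L\in(\frac1{p-1},1)$.
For each $N\geq1$, choose all $\sigma_j=1$ and any $L_1,\dots,L_{N+1}>0$ with
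\[
\sum_{j=1}^{N+1}L_j=N\Lambda\,\frac{r-\frac1{p-1}}{1-r}.
\]
This is possible because the right-hand side is positive.
The corresponding model curve is alternating and has length
\[
\bar L=\frac{(p-2)N\Lambda}{(p-1)(1-r)}.
\]
By Lemma~\ref{lem:model}, its endpoints are at distance $r\bar L$.
A dilation by $L/\bar L$ and a rigid motion thus turn it into a curve $\gamma\in\Ap$, which is a local minimizer by Theorem~\ref{thm:stability}.
For fixed $N$, the length $L_1L/\bar L$ of the initial straight part of $\gamma$ can take any value in an open interval, so we obtain uncountably many distinct curves.
Moreover, by Lemma~\ref{lem:model} and scaling,
\[
\B_p[\gamma]=\Big(\frac{\bar L}{L}\Big)^{p-1}NA
=A\bigg(\frac{(p-2)\Lambda}{(p-1)(L-|P_1-P_0|)}\bigg)^{p-1}N^p,
\]
which tends to infinity as $N\to\infty$.
\end{proof}

\begin{remark}[Role of the hypotheses]
The condition $p>2$ makes $T$ finite.
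This one fact gives both the finite length of a loop and the bound \eqref{eq:loss}.
The quasi-alternating condition provides a segment of positive length at each endpoint and at each change of turning direction, which is where $\theta$ can miss a well.
This condition cannot be weakened, since all other flat-core pinned $p$-elasticae are unstable \cite[Theorem 2.13]{MY_Crelle}.
\end{remark}

\end{document}
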